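\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\L{\mathcal L}
\def\S{\mathcal S}
\def\1{\mathbf 1}
\def\eps{\varepsilon}

\begin{document}

\title{\Large\bf Non-Local Perturbations of the Fractional Laplacian:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\ge1$ and $0<\beta<\alpha<2$, and let $\L^b=\Delta^{\alpha/2}+\S^b$, where $\S^b$ is a non-local operator of order $\beta$ with a bounded measurable coefficient $b(x,z)$ that is even in $z$ and may change sign. Chen and Wang constructed the fundamental solution of $\L^b$, determined when it is non-negative, estimated it from both sides, and identified the associated Feller process. We give a short proof of all these results. One convolution estimate sums the perturbation series for all times and yields every upper bound. Positivity follows from a minimum principle for the integral equation, with no regularization of $b$. The lower bounds follow from the Chapman--Kolmogorov equation and from applying $\L^b$ to a bump function. None of the estimates uses the process.
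\end{abstract}

\section{Introduction}

Fix an integer $d\ge1$ and numbers $0<\beta<\alpha<2$. For $\gamma\in(0,2)$, let $\nu_\gamma(z)=\mathcal A(d,-\gamma)|z|^{-d-\gamma}$ be the L\'evy density of the isotropic stable process with characteristic exponent $|\xi|^\gamma$. In terms of the second difference
$$
\delta_zf(x):=\tfrac12\big(f(x+z)+f(x-z)\big)-f(x),
$$
its generator is $\Delta^{\gamma/2}f(x)=\int\delta_zf(x)\nu_\gamma(z)\,dz$. Integrals without limits are over $\R^d$.

In all that follows, $b$ is a bounded real Borel function on $\R^d\times\R^d$ with $b(x,z)=b(x,-z)$. We study
$$
\L^b=\Delta^{\alpha/2}+\S^b,\qquad \S^bf(x):=\int\delta_zf(x)\,b(x,z)\nu_\beta(z)\,dz .
$$
Whenever the last integral converges absolutely, it equals the principal value of the integral of $(f(x+z)-f(x))b(x,z)\nu_\beta(z)$, because $b$ is even in $z$. For $f\in C_b^2(\R^d)$ it also equals the usual gradient-compensated integral. The jump kernel of $\L^b$ is
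$$
j^b(x,z):=\nu_\alpha(z)+b(x,z)\nu_\beta(z).
$$
The choice $b(x,z)=|c(x)|^\beta$ corresponds to the equation $dX_t=dY_t+c(X_{t-})\,dZ_t$ driven by independent isotropic stable processes $Y$ and $Z$ of indices $\alpha$ and $\beta$.

The heat kernel theory of $\L^b$ is due to Chen and Wang \cite{CW}. The purpose of this paper is to prove their theorems by a shorter route. Remark \ref{R:1.5} compares the two proofs and says where the ideas used here come from.

For $a\ge0$, let $p_a(t,x,y)$ be the heat kernel of $\Delta^{\alpha/2}+a\Delta^{\beta/2}$. Let $\overline p_0(t,x,y)$ be the transition density of the symmetric pure jump L\'evy process with L\'evy density $\nu_\alpha(z)\1_{\{|z|\le1\}}$. For kernels on $(0,\infty)\times\R^d\times\R^d$, write
$$
(F\star G)(t,x,y):=\int_0^t\!\!\int F(s,x,z)G(t-s,z,y)\,dz\,ds .
$$
Put $K(t,x,y):=\S^b_xp_0(t,x,y)$, where the subscript shows the variable on which the operator acts. Duhamel's formula for $\L^b$ and the terms of its iteration are
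\begin{equation}\label{e:du}
q^b=p_0+q^b\star K,\qquad\qquad q^b_0:=p_0,\quad q^b_n:=q^b_{n-1}\star K .
\end{equation}
For $\lambda>0$, let $m_{b,\lambda}$ be the essential infimum of $b$, and $M_{b,\lambda}$ the essential supremum of $|b|$, over $\{(x,z):|z|>\lambda\}$. Set $b^+=b\vee0$.

\begin{thm}\label{T:1.1}
There is exactly one continuous function $q^b$ on $(0,\infty)\times\R^d\times\R^d$ that satisfies
\begin{equation}\label{e:ck}
\int q^b(s,x,z)q^b(t,z,y)\,dz=q^b(s+t,x,y),\qquad s,t>0,\ x,y\in\R^d,
\end{equation}
and, for some $\eps,c>0$, satisfies $q^b=p_0+q^b\star K$ and $|q^b|\le c\,p_1$ for $t\le\eps$. It has the following properties for all $t>0$ and $x,y\in\R^d$.
\begin{description}
\item{\rm(i)} $q^b=\sum_{n\ge0}q^b_n$, and the series converges absolutely.
\item{\rm(ii)} The integral defining $\S^b_xq^b(t,x,y)$ converges absolutely, and
$q^b=p_0+q^b\star K=p_0+p_0\star(\S^b_xq^b)$.
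\item{\rm(iii)} $\int q^b(t,x,y)\,dy=1$.
\item{\rm(iv)} With $T_tf(x):=\int q^b(t,x,y)f(y)\,dy$, we have $T_tf(x)-f(x)=\int_0^tT_s\L^bf(x)\,ds$ for every $f\in C_b^2(\R^d)$.
\item{\rm(v)} If $\|b\|_\infty\le A$ and $\lambda>0$, then
$|q^b(t,x,y)|\le C_1e^{C_1t}p_{M_{b,\lambda}}(t,x,y)$, where $C_1=C_1(d,\alpha,\beta,A,\lambda)$.
\end{description}
\end{thm}

The kernel $q^b$ can take negative values. The next theorem says exactly when it does not.

\begin{thm}\label{T:1.2}
The kernel $q^b$ is non-negative if and only if
\begin{equation}\label{e:pos}
j^b(x,z)\ge0\qquad\hbox{for a.e. }(x,z)\in\R^d\times\R^d .
\end{equation}
If $b(\cdot,z)$ is continuous for a.e.\ $z$, then \eqref{e:pos} holds if and only if $j^b(x,\cdot)\ge0$ a.e.\ for every $x$. If $b(x,z)=b(x)$ is continuous, it holds if and only if $b\ge0$.
\end{thm}

Let $X$ be the coordinate process on the Skorokhod space $\mathbb D([0,\infty),\R^d)$. A law on this space \emph{solves the martingale problem for $(\L^b,\mathcal C)$ from $x$} if, under it, $X_0=x$ and $f(X_t)-\int_0^t\L^bf(X_s)\,ds$ is a martingale for each $f\in\mathcal C$.

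\begin{thm}\label{T:1.3}
Let $A,\lambda,\eps>0$. Suppose that $\|b\|_\infty\le A$ and that \eqref{e:pos} holds.
\begin{description}
\item{\rm(i)} The kernel $q^b$ is strictly positive, and for all $t>0$ and $x,y\in\R^d$,
$$
C_2^{-1}e^{-C_2t}\,\overline p_0(t,C_3x,C_3y)\le q^b(t,x,y)\le C_4e^{C_4t}p_{M_{b^+,\lambda}}(t,x,y).
$$
Here $C_2$ and $C_3$ depend only on $d,\alpha,\beta,A$, and $C_4$ only on these and $\lambda$.
\item{\rm(ii)} If $j^b(x,z)\ge\eps|z|^{-d-\alpha}$ a.e., then
$q^b\ge C_5^{-1}e^{-C_5t}p_{m_{b^+,\lambda}}$ for all $t>0$, where $C_5=C_5(d,\alpha,\beta,A,\lambda,\eps)$.
\item{\rm(iii)} The kernel $q^b$ is the transition density of a unique conservative Feller process $(X,\P_x)$, which is also strong Feller. Its L\'evy system is $(j^b(x,y-x)\,dy,\,t)$; that is,
\begin{equation}\label{e:levy}
\E_x\sum_{s\le\tau}F(s,X_{s-},X_s)=\E_x\int_0^\tau\!\!\int F(s,X_s,y)\,j^b(X_s,y-X_s)\,dy\,ds
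\end{equation}
for all stopping times $\tau$ and all Borel $F\ge0$ with $F(s,y,y)\equiv0$. If $C_c^\infty(\R^d)\subset\mathcal C\subset C_b^2(\R^d)$, for instance if $\mathcal C$ is the Schwartz space, then $\P_x$ is the only solution of the martingale problem for $(\L^b,\mathcal C)$ from $x$.
\end{description}
\end{thm}

When $j^b$ is comparable to the jump kernel of $\Delta^{\alpha/2}+a\Delta^{\beta/2}$, the upper and lower bounds match.

\begin{thm}\label{T:1.4}
Let $A\ge1$ and $0\le a\le A$. Suppose that $\|b\|_\infty\le A$ and that
$$
A^{-1}\le\frac{j^b(x,z)}{|z|^{-d-\alpha}+a|z|^{-d-\beta}}\le A\qquad\hbox{a.e.}
$$
Then $C_6^{-1}e^{-C_6t}p_a\le q^b\le C_6e^{C_6t}p_a$ for all $t>0$, where $C_6=C_6(d,\alpha,\beta,A)$.
\end{thm}

These four theorems contain all the results stated in the introduction of \cite{CW}. In particular, the cases $a=1$ and $a=0$ of Theorem \ref{T:1.4} are the comparisons with $p_1$ and $p_0$ given there. There are two small gains: the series in Theorem \ref{T:1.1}(i) converges for all times, and the equivalence in Theorem \ref{T:1.2} needs no continuity of $b$.

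\begin{remark}\label{R:1.5}
(i) In \cite{CW} the series is summed for small $\|b\|_\infty$ and then extended by scaling and by \eqref{e:ck}. Positivity is obtained for continuous $b$ from the Hille--Yosida--Ray and Courr\`ege theorems. The passage to measurable $b$ uses mollification, two equicontinuity estimates and compactness. The bound involving $b^+$ uses Meyer's construction, the lower bounds use exit times and the L\'evy system, and the comparison with $p_0$ uses the Feynman--Kac theorem of \cite{CKS}. Uniqueness for the martingale problem is quoted from Komatsu \cite{Ko}. For later work on related operators, see \cite{Wa,CHXZ} and the survey \cite{CZ1}. Perturbations of finite jump intensity are treated in \cite{BS}.

(ii) The steps just listed are replaced here by four short arguments. The single estimate \eqref{e:main} gives all upper bounds and the lower bound near the diagonal. Lemma \ref{L:uniq} gives the uniqueness of $q^b$, equation \eqref{e:ck} and uniqueness for the martingale problem. Positivity is proved at a minimum point of the mild solution, and the lower bound far from the diagonal comes from Lemma \ref{L:low}.

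(iii) The series \eqref{e:du}, the splitting of the integral in Lemma \ref{L:diff} and the calculation in Lemma \ref{L:gen} are from \cite{CW}, which builds on Bogdan and Jakubowski \cite{BJ}. Lemma \ref{L:conv} is a space-time version of the ``one big jump'' argument behind Kesten's bound; see \cite{FT} and \cite[Section 2]{CZ2}. Lemma \ref{L:uniq} is the perturbation argument of Stroock and Varadhan \cite{SV}, used for stable operators in \cite{Ko}. Proving positivity by a maximum principle is classical, and Knopova and Kulik \cite{KK} do so with smooth approximate solutions. We work with the integral equation itself, and replace $b$ by its worst admissible value, as in the extremal operators of \cite{CS}. The chaining in Lemma \ref{L:low} is as in \cite{CKK,CW}. The bump function argument there is an analytic substitute for the L\'evy system argument of \cite{CK1,CW}; analytic lower bounds for symmetric Dirichlet forms appear in \cite{GHH}.

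(iv) No result of \cite{CW} is used. Apart from textbook material, we quote only the estimates \eqref{e:p0}--\eqref{e:pbar} for the three L\'evy kernels with which $q^b$ is compared.
\end{remark}

Section \ref{S:2} contains two estimates for the stable kernel and its majorants. Theorem \ref{T:1.1} is proved in Section \ref{S:3}, Theorem \ref{T:1.2} in Section \ref{S:4}, and Theorems \ref{T:1.3} and \ref{T:1.4} in Section \ref{S:5}. The letters $c$ and $C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Preliminaries}\label{S:2}

For a translation invariant kernel we write $p_a(t,x-y)=p_a(t,x,y)$. Abbreviate $p=p_0$, and let $P_t$ be its semigroup. Put
$$
\theta:=1-\beta/\alpha,\qquad \rho=\rho(t,x):=t^{1/\alpha}\vee|x|,\qquad
H_a(t,x):=t\big(\rho^{-d-\alpha}+a\rho^{-d-\beta}\big).
$$
The following estimates are known, with constants depending only on $d,\alpha,\beta$:
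\begin{gather}
p(t,x)\asymp t\rho^{-d-\alpha},\qquad\hbox{and}\qquad \lim_{t\to0}p(t,x)/t=\nu_\alpha(x)\quad\hbox{for }x\ne0;\label{e:p0}\\
p_a(t,x)\asymp t^{-d/\alpha}\wedge(at)^{-d/\beta}\wedge\big(t|x|^{-d-\alpha}+at|x|^{-d-\beta}\big);\label{e:pa}\\
\overline p_0(t,x)\le C\,(t/|x|)^{c_*|x|}\qquad\hbox{for }t\le1,\ |x|\ge R_*.\label{e:pbar}
\end{gather}
The first line is \cite[Theorem 2.1]{BG} with scaling. The second is proved in \cite{CK2} for $a=1$ and extends to all $a$ by scaling. The third holds for some $c_*,R_*>0$ by \cite{CKK}. Also $\overline p_0\le Cp$ for $t\le1$, since $p(t,\cdot)$ is the convolution of $\overline p_0(t,\cdot)$ with a compound Poisson law having mass at least $e^{-Ct}$ at the origin. Because $(at)^{-d/\beta}=t^{-d/\alpha}(at^\theta)^{-d/\beta}$ and $H_a\le(1+at^\theta)t^{-d/\alpha}$, estimate \eqref{e:pa} gives
\begin{equation}\label{e:H}
c\,p_a\le H_a\le C(1+at^\theta)^{1+d/\beta}p_a .
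\end{equation}

We measure the size of $b$ by two parameters $a\ge0$ and $\Lambda>0$ such that
\begin{equation}\label{e:hyp}
|b(x,z)|\le\Lambda\min\{1,\ a+|z|^{\beta-\alpha}\}\qquad\hbox{for all }x,z .
\end{equation}
Every bounded $b$ satisfies \eqref{e:hyp} with $a=1$. In this section and the next, constants depend only on $d,\alpha,\beta,\Lambda$ unless stated otherwise. Define
$$
\mu(r):=r^{-d-\beta}\min\{1,\ a+r^{\beta-\alpha}\},
$$
so that $|b(x,z)|\nu_\beta(z)\le C\mu(|z|)$. Note that $r^{d+\beta}\mu(r)$ is non-increasing and $r^{d+\alpha}\mu(r)$ is non-decreasing. Thus $\mu$ decreases, and $\mu(r/N)\le N^{d+\alpha}\mu(r)$ for $N\ge1$.

\begin{lem}\label{L:diff}
For all $t>0$,
\begin{equation}\label{e:diff}
\int|\delta_zp(t,x)|\,\mu(|z|)\,dz\le C\mu(\rho(t,x)),\qquad
\int|\delta_zp(t,x)|\,dx\le C\big(1\wedge|z|^2t^{-2/\alpha}\big).
\end{equation}
\end{lem}

\begin{proof}
Fourier inversion gives $|\nabla^2p(t,x)|\le Ct^{-(d+2)/\alpha}$. By subordination, $p(t,\cdot)$ is a mixture of isotropic Gaussian densities. By scaling, the Hessian of each of these is bounded by $C|x|^{-d-2}$, whatever its variance. Hence $|\nabla^2p|\le C\rho^{-d-2}$. In particular $\|\nabla^2p(t,\cdot)\|_1\le Ct^{-2/\alpha}$, which gives the second inequality.

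For the first, fix $\rho=\rho(t,x)$. If $|z|\le\rho/2$, then $\rho(t,\cdot)\ge\rho/2$ on the segment $[x-z,x+z]$, so $|\delta_zp(t,x)|\le C|z|^2\rho^{-d-2}$. Since $\mu(|z|)\le(\rho/|z|)^{d+\alpha}\mu(\rho)$, these $z$ contribute at most $C\mu(\rho)$. The remaining $z$ contribute at most
$$
\mu(\rho/2)\int p(t,x+z)\,dz+p(t,x)\int_{|z|>\rho/2}\mu(|z|)\,dz\le C\mu(\rho),
$$
because $p(t,x)\le C\rho^{-d}$ and $\mu(|z|)\le(\rho/|z|)^{d+\beta}\mu(\rho/2)$ for such $z$.
\end{proof}

Consequently, with a suitable constant $C_0$,
\begin{equation}\label{e:k}
|K(t,x,y)|\le k(t,x-y),\qquad\hbox{where }k:=C_0\,\mu(\rho)\quad\hbox{and}\quad \|k(t,\cdot)\|_1\le Ct^{-\beta/\alpha}.
\end{equation}
Since $\beta<\alpha$, we can fix $\omega=\omega(d,\alpha,\beta,\Lambda)>0$ with
\begin{equation}\label{e:omega}
\int_0^\infty e^{-\omega t}\|k(t,\cdot)\|_1\,dt\le\tfrac12 .
\end{equation}
Let $*$ denote convolution in space and time of functions on $(0,\infty)\times\R^d$.

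\begin{lem}\label{L:conv}
Let $\kappa=1\vee\alpha^{-1}$. For all $n\ge1$ and $t>0$,
$$
k^{*n}\le n^{1+\kappa(d+\alpha)}\,2^{1-n}e^{\omega t}\,k\qquad\hbox{and}\qquad
p*k\le C(1+t^\theta)\,t\mu(\rho).
$$
\end{lem}

\begin{proof}
If $w=(t,x)$ is the sum of points $w_i=(t_i,x_i)$, $1\le i\le n$, then $\rho(w_i)\ge n^{-\kappa}\rho(w)$ for some $i$. For that index, $k(w_i)\le n^{\kappa(d+\alpha)}k(w)$. Split the integral defining $k^{*n}(w)$ into $n$ parts according to this index, and in the $i$-th part integrate over the points $w_j$ with $j\ne i$. Their times add up to at most $t$, so we may insert the factor $e^{\omega t}\prod_{j\ne i}e^{-\omega t_j}\ge1$. The first inequality now follows from \eqref{e:omega}.

For the second, take $n=2$ and consider $p(w_1)k(w_2)$. Either $k(w_2)\le Ck(w)$, or $\rho(w_1)\ge2^{-\kappa}\rho(w)$ and then $p(w_1)\le Ct\rho(w)^{-d-\alpha}$ by \eqref{e:p0}. Integrating the other factor in each case gives
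$$
p*k\le Ctk+Ct^{1+\theta}\rho^{-d-\alpha}.
$$
Finally, $t^\theta\le\rho^{\alpha-\beta}$, so $t^\theta\rho^{-d-\alpha}\le(1+t^\theta)(\rho^{-d-\beta}\wedge\rho^{-d-\alpha})\le(1+t^\theta)\mu(\rho)$.
\end{proof}

\section{The fundamental solution}\label{S:3}

By \eqref{e:k} and Lemma \ref{L:conv}, the series $\Phi:=\sum_{n\ge1}K^{\star n}$ converges absolutely, and $|\Phi(t,x,y)|\le Ce^{\omega t}k(t,x-y)$. We define
\begin{equation}\label{e:def}
q^b:=p_0+p_0\star\Phi=\sum_{n\ge0}q^b_n .
\end{equation}

\begin{prp}\label{P:con}
The function $q^b$ is continuous and satisfies {\rm(i)} and {\rm(ii)} of Theorem \ref{T:1.1}, with $\S^b_xq^b=\Phi$. Moreover,
\begin{equation}\label{e:main}
|q^b(t,x,y)-p_0(t,x,y)|\le Ce^{Ct}\,t\,\mu\big(\rho(t,x-y)\big).
\end{equation}
This estimate remains true if \eqref{e:hyp} holds only almost everywhere.
\end{prp}

\begin{proof}
For $n\ge1$, Lemma \ref{L:conv} gives $|q^b_n|\le p*k^{*n}\le Cn^C2^{-n}e^{Ct}\,t\mu(\rho)$. This proves \eqref{e:main}, and shows that the series \eqref{e:def} converges absolutely and locally uniformly. Summing $q^b_n=q^b_{n-1}\star K$ gives $q^b=p_0+q^b\star K$. By Lemmas \ref{L:diff} and \ref{L:conv},
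\begin{equation}\label{e:abs}
\int|\delta_zq^b(t,\cdot,y)(x)|\,\mu(|z|)\,dz\le C\sum_{n\ge1}k^{*n}(t,x-y)\le Ce^{\omega t}k(t,x-y).
\end{equation}
The same bound justifies applying $\S^b_x$ under the integral in \eqref{e:def}. This gives $\S^b_xq^b=K+K\star\Phi=\Phi$, and (ii) follows.

If $b$ is changed on a null set, then $K(\cdot,x,\cdot)$ is unchanged for a.e.\ $x$, so every $q^b_n$ is unchanged. To get the last assertion, set $b=0$ where \eqref{e:hyp} fails.

It remains to show that $q^b_n$ is continuous if $q^b_{n-1}$ is. By dominated convergence, $K(t,z,y)$ is continuous in $(t,y)$ for each $z$. Let $t$ vary in a compact subset of $(0,\infty)$, and put $G=p+k$. One of $s$ and $t-s$ is at least $t/2$, so with a constant depending on $n$ and on the compact set,
$$
\1_{\{s<t\}}\,|q^b_{n-1}(s,x,z)K(t-s,z,y)|\le C\,\1_{\{s<t\}}\big(G(s,x-z)+G(t-s,z-y)\big).
$$
For fixed $(s,z)$, the integrand of $q^b_n$ and this bound are continuous in $(t,x,y)$ wherever $t\ne s$. The integral of the bound in $(s,z)$ is $2C\int_0^t\|G(s,\cdot)\|_1ds$, which is finite and continuous in $t$. The generalized dominated convergence theorem shows that $q^b_n$ is continuous.
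\end{proof}

Define $T_t$ from $q^b$ as in Theorem \ref{T:1.1}(iv), with $T_0$ the identity. Since $t\mu(\rho)\le H_a$ and $\mu(\rho)\le\rho^{-d-\beta}$, estimate \eqref{e:main} gives
\begin{equation}\label{e:up}
|q^b(t,x,y)|\le Ce^{Ct}H_a(t,x-y),\qquad \|T_tf-P_tf\|_\infty\le Ce^{Ct}t^\theta\|f\|_\infty .
\end{equation}
For bounded Borel $f$, Lemma \ref{L:diff} and Fubini's theorem give $\S^bP_tf(x)=\int K(t,x,y)f(y)\,dy$. Hence $\|\S^bP_tf\|_\infty\le\|k(t,\cdot)\|_1\|f\|_\infty$, and
\begin{equation}\label{e:duT}
T_tf=P_tf+\int_0^tT_r\S^bP_{t-r}f\,dr .
\end{equation}

\begin{lem}\label{L:gen}
For $f\in C_b^2(\R^d)$ and $t>0$, we have $T_tf-f=\int_0^tT_s\L^bf\,ds$.
\end{lem}

\begin{proof}
Let $g=\Delta^{\alpha/2}f$, so that $\int_0^tP_sg\,ds=P_tf-f$. Apply \eqref{e:duT} to $g$ and integrate in time. Lemma \ref{L:diff} justifies the use of Fubini's theorem, and we obtain
$$
\int_0^tT_sg\,ds=P_tf-f+\int_0^tT_r\S^b(P_{t-r}f-f)\,dr=T_tf-f-\int_0^tT_r\S^bf\,dr .\qedhere
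$$
\end{proof}

\begin{lem}\label{L:uniq}
Let $(\eta_t)_{0\le t\le\tau}$ be signed measures on $\R^d$, measurable in $t$ and bounded in total variation. Suppose that one of the following identities holds for all $f\in C_c^\infty(\R^d)$ and $t\le\tau$:
$$
{\rm(a)}\ \ \eta_t(f)=\eta_0(f)+\int_0^t\eta_s(\L^bf)\,ds;\qquad
{\rm(b)}\ \ \eta_t(f)=\eta_0(P_tf)+\int_0^t\eta_s(\S^bP_{t-s}f)\,ds .
$$
Then $\eta_t(f)=\eta_0(T_tf)$ for all bounded Borel $f$ and all $t\le\tau$.
\end{lem}

\begin{proof}
We first show that (a) implies (b). Identity (a) extends to $f\in C_b^\infty(\R^d)$. Indeed, if $\chi\in C_c^\infty(\R^d)$ equals $1$ near the origin, then $f\chi(\cdot/n)\to f$ and $\L^b(f\chi(\cdot/n))\to\L^bf$ boundedly and pointwise. Now let $f\in C_c^\infty(\R^d)$ and $g=\Delta^{\alpha/2}f$. Write $P_{t-s}f=f+\int_s^tP_{t-r}g\,dr$, and apply (a) to $f$ and to $P_{t-r}g$:
\begin{align*}
\int_0^t\eta_s(\L^bP_{t-s}f)\,ds&=(\eta_t-\eta_0)(f)+\int_0^t(\eta_r-\eta_0)(P_{t-r}g)\,dr\\
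&=\eta_t(f)-\eta_0(P_tf)+\int_0^t\eta_r(\Delta^{\alpha/2}P_{t-r}f)\,dr .
\end{align*}
This is (b).

By \eqref{e:duT}, the measures $f\mapsto\eta_0(T_tf)$ also satisfy (b). Subtracting them, we may assume that $\eta_0=0$. Then (b) and \eqref{e:omega} show that the finite number $\sup_{t\le\tau}e^{-\omega t}\|\eta_t\|_{\rm TV}$ is at most half of itself, so it is zero.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:1.1}]
Continuity, (i) and (ii) are in Proposition \ref{P:con}. Lemma \ref{L:gen} is (iv), and its case $f=1$ is (iii). If $\|b\|_\infty\le A$, then
\begin{equation}\label{e:M}
|b(x,z)|\le M_{b,\lambda}+A\lambda^{\alpha-\beta}|z|^{\beta-\alpha}\qquad\hbox{a.e.}
\end{equation}
So \eqref{e:hyp} holds a.e.\ with $a=M_{b,\lambda}\le A$ and $\Lambda=1+A+A\lambda^{\alpha-\beta}$. Now (v) follows from \eqref{e:up} and \eqref{e:H}. The same two estimates with $a=1$ give $|q^b|\le c\,p_1$ for $t\le1$.

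Fix $s>0$ and $x$. By (iv), the measures $\eta_t(dy)=q^b(s+t,x,y)\,dy$ satisfy (a) of Lemma \ref{L:uniq}. This gives \eqref{e:ck} for a.e.\ $y$, and then for all $y$ because both sides are continuous in $y$.

Let $\widetilde q$ be another kernel with the defining properties of the theorem. The measures $\eta_t(dy)=\widetilde q(t,x,y)\,dy$, with $\eta_0$ the unit mass at $x$, satisfy (b) of Lemma \ref{L:uniq} on $[0,\eps]$. By continuity, $\widetilde q=q^b$ for $t\le\eps$, and \eqref{e:ck} extends this to all $t$.
\end{proof}

\section{The semigroup on $C_\infty$ and positivity}\label{S:4}

Let $C_\infty(\R^d)$ be the space of continuous functions vanishing at infinity.

\begin{lem}\label{L:feller}
The operators $T_t$ form a strongly continuous semigroup on $C_\infty(\R^d)$. For $t>0$ they map bounded Borel functions to bounded continuous functions.
\end{lem}

\begin{proof}
For fixed $t>0$, the continuous kernel $q^b(t,x,y)$ is bounded by a multiple of $(1+|x-y|)^{-d-\beta}$, by \eqref{e:up}. Both mapping properties follow by dominated convergence. The semigroup law is \eqref{e:ck}. Strong continuity follows from that of $P_t$ and the second bound in \eqref{e:up}.
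\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:1.2}]
\emph{Sufficiency.} Assume \eqref{e:pos}. Let $0\le f\in C_\infty(\R^d)$ and $u(t,x)=T_tf(x)$. It is enough to prove that $u\ge0$ on $[0,\tau]\times\R^d$ for each $\tau>0$. Constants in this proof may depend on $b$, $f$ and $\tau$. By Proposition \ref{P:con} and \eqref{e:abs}, the function $g(t,x):=\S^b_xu(t,x)$ satisfies
\begin{equation}\label{e:mild}
u(t)=P_tf+\int_0^tP_{t-s}g(s)\,ds,\qquad \|g(s)\|_\infty\le Cs^{-\beta/\alpha}.
\end{equation}
Fix $\gamma\in(\beta,\alpha)$. By \eqref{e:diff}, $\|\delta_zP_s\varphi\|_\infty\le C|z|^\gamma s^{-\gamma/\alpha}\|\varphi\|_\infty$ for bounded $\varphi$. So \eqref{e:mild} gives
\begin{equation}\label{e:hold}
|\delta_zu(t,x)|\le C\big(1\wedge|z|^\gamma t^{-\gamma/\alpha}\big),\qquad 0<t\le\tau .
\end{equation}

Suppose that $u$ takes a negative value. Then so does $u+\eps t$ for some $\eps>0$. By Lemma \ref{L:feller}, $u$ is continuous on $[0,\tau]\times\R^d$ and tends to $0$ uniformly as $|x|\to\infty$. Hence $u+\eps t$ attains its negative minimum at some point $(t_0,x_0)$, and $t_0>0$ because $f\ge0$. Put
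$$
v:=u+\eps t-\min(u+\eps t),\qquad D(z):=\delta_zu(t_0,x_0),\qquad I:=\int D(z)\nu_\alpha(z)\,dz .
$$
Since $v\ge0$ and $v(t_0,x_0)=0$, we have $D(z)=\frac12\big(v(t_0,x_0+z)+v(t_0,x_0-z)\big)\ge0$. Restart \eqref{e:mild} at time $t_0-h$, where $0<h<t_0/2$, evaluate at $(t_0,x_0)$ and divide by $h$:
\begin{equation}\label{e:touch}
0=\eps+\int v(t_0-h,x_0+z)\,\frac{p(h,z)}{h}\,dz+\frac1h\int_0^h\big(P_sg(t_0-s)\big)(x_0)\,ds .
\end{equation}
Let $h\to0$. By Fatou's lemma and \eqref{e:p0}, the lower limit of the middle term is at least $I$. The last term is bounded, so $I<\infty$.

To estimate the last term, use $D\ge0$ and $b\nu_\beta\ge-\nu_\alpha$. For a.e.\ $x$ they give
$$
g(t,x)\ge-I-E(t,x),\qquad\hbox{where }E(t,x):=\|b\|_\infty\int|\delta_zu(t,x)-D(z)|\,\nu_\beta(z)\,dz .
$$
By \eqref{e:hold} and dominated convergence, $E$ is bounded and continuous on $[t_0/2,t_0]\times\R^d$, and $E(t_0,x_0)=0$. Therefore $(P_sE(t_0-s))(x_0)\to0$ as $s\to0$, and the lower limit of the last term in \eqref{e:touch} is at least $-I$. We obtain $0\ge\eps+I-I$, a contradiction.

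\emph{Necessity.} Assume that $q^b\ge0$. Let $\varphi,\psi\in C_c^\infty(\R^d)$ be non-negative with disjoint supports. By Lemma \ref{L:gen}, \eqref{e:up} and the symmetry of $P_s$, as $t\to0$,
$$
0\le\frac1t\int\psi\,T_t\varphi\,dx=\frac1t\int_0^t\!\!\int(P_s\psi)\,\L^b\varphi\,dx\,ds+O(t^\theta)
\longrightarrow\iint\psi(x)\varphi(y)\,j^b(x,y-x)\,dy\,dx .
$$
Since $\varphi$ and $\psi$ are arbitrary, \eqref{e:pos} follows.

Finally, by Fubini's theorem, \eqref{e:pos} says that $j^b(\cdot,z)\ge0$ a.e.\ for a.e.\ $z$. If $b(\cdot,z)$ is continuous, this inequality holds at every $x$, which gives the second assertion. For the third, let $|z|\to\infty$ in $b(x)\ge-\nu_\alpha(z)/\nu_\beta(z)$.
\end{proof}

\section{The Feller process and two-sided estimates}\label{S:5}

In this section $\|b\|_\infty\le A$ and \eqref{e:pos} holds, so that $q^b\ge0$. Constants depend only on $d,\alpha,\beta,A$ unless stated otherwise. We begin with the process, although the estimates do not use it.

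\begin{proof}[\bf Proof of Theorem \ref{T:1.3}(iii)]
By Lemma \ref{L:feller} and Theorem \ref{T:1.1}(iii), $T_t$ is a conservative Feller semigroup with the strong Feller property. It therefore determines a unique Feller process on the Skorokhod space \cite[Section 4.2]{EK}. By Lemma \ref{L:gen} and the Markov property, $\P_x$ solves the martingale problem for $(\L^b,C_b^2(\R^d))$ from $x$.

In particular, for each $\xi\in\R^d$ the process
$$
e^{i\xi\cdot X_t}-\int_0^te^{i\xi\cdot X_{s-}}\int\big(e^{i\xi\cdot z}-1-i\xi\cdot z\1_{\{|z|\le1\}}\big)\,j^b(X_{s-},z)\,dz\,ds
$$
is a martingale. Here $j^b$ may be replaced by its positive part, because $X_s$ has a density. By \cite[Theorem II.2.42]{JS}, this martingale property is equivalent to $X$ being a semimartingale with characteristics $(0,0,j^b(X_{s-},z)\,dz\,ds)$. The third characteristic is the compensator of the jump measure of $X$. Integrating the predictable function $\1_{\{s\le\tau\}}F(s,X_{s-},X_{s-}+z)$ against both gives \eqref{e:levy}.

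Let $Q$ solve the martingale problem for $(\L^b,C_c^\infty(\R^d))$ from $x$. Fix $s\ge0$ and an event $\Gamma$ determined by the path up to time $s$. The measures $\eta_t(f)=\E^Q[\1_\Gamma f(X_{s+t})]$ satisfy (a) of Lemma \ref{L:uniq}. Hence $\E^Q[\1_\Gamma f(X_{s+t})]=\E^Q[\1_\Gamma T_tf(X_s)]$. So $X$ is Markov under $Q$ with semigroup $T_t$, and $Q=\P_x$.
\end{proof}

We turn to lower bounds. For $t\le1$, estimate \eqref{e:main} with $a=1$ and \eqref{e:p0} give $|q^b-p_0|\le C\rho^{\alpha-\beta}p_0$. So there is $r_0=r_0(d,\alpha,\beta,A)\in(0,1]$ such that
\begin{equation}\label{e:near}
q^b(t,x,y)\ge\tfrac12\,p_0(t,x,y)\qquad\hbox{when }t\le r_0^\alpha\hbox{ and }|x-y|\le r_0 .
\end{equation}
The next lemma covers the remaining $x$ and $y$. Let $j_*(R)$ be the essential infimum of $j^b(u,z)$ over $u\in\R^d$ and $R/2\le|z|\le2R$.

\begin{lem}\label{L:low}
Let $N=4/r_0$. There are $c_1\in(0,r_0]$ and $c_2>0$ such that, for $t\le r_0^\alpha$ and $R:=|x-y|>r_0$,
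$$
q^b(t,x,y)\ge(c_1t/R)^{NR}\qquad\hbox{and}\qquad q^b(t,x,y)\ge c_2\,t\,j_*(R).
$$
\end{lem}

\begin{proof}
Let $n=\lceil3R/r_0\rceil\le NR$. Divide the segment from $x$ to $y$ into $n$ equal parts, and centre a ball of radius $r_0/3$ at each of the $n+1$ endpoints. If $u$ and $v$ lie in consecutive balls, then $|u-v|\le r_0$, so $q^b(t/n,u,v)\ge ct/n$ by \eqref{e:near} and \eqref{e:p0}. Iterating \eqref{e:ck} and integrating only over the $n-1$ intermediate balls gives $q^b(t,x,y)\ge(c't/n)^n$ for some $c'\in(0,1]$. The first bound follows with $c_1=c'/N$.

For the second, put $r=t^{1/\alpha}/4$, $B=B(y,r)$ and $B'=B(x,r)$. Let $0<s\le t/2$. By \eqref{e:near}, $q^b(t-s,\cdot,y)\ge cr^{-d}$ on $B$, and $q^b(s,x,\cdot)\ge\frac12p_0(s,x,\cdot)$ on $B'$. Using \eqref{e:ck} with the first of these and the scaling of $p_0$ with the second, we get
\begin{equation}\label{e:balls}
T_s\1_B(x)\le Cr^dq^b(t,x,y),\qquad T_s\1_{B'}(x)\ge c .
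\end{equation}
Choose $\varphi\in C_c^\infty(B)$ with $0\le\varphi\le1$, $\varphi=1$ on $B(y,r/2)$ and $|\nabla^2\varphi|\le Cr^{-2}$. Then $|\delta_z\varphi|\le C(1\wedge|z|^2r^{-2})$, so $|\L^b\varphi|\le C(r^{-\alpha}+r^{-\beta})\le C/t$. For $u\notin B$ we have $\L^b\varphi(u)=\int\varphi(u+z)j^b(u,z)\,dz$, which is non-negative a.e. The distance between a point of $B'$ and a point of $B$ lies in $[R/2,2R]$. Hence
$$
\L^b\varphi\ge c\,r^dj_*(R)\,\1_{B'}-Ct^{-1}\1_B\qquad\hbox{a.e.}
$$
Since $\varphi(x)=0$, Lemma \ref{L:gen} and \eqref{e:balls} give
$$
Cr^dq^b(t,x,y)\ge T_{t/2}\varphi(x)=\int_0^{t/2}T_s\L^b\varphi(x)\,ds\ge c\,t\,r^dj_*(R)-Cr^dq^b(t,x,y).
$$
Rearranging proves the second bound.
\end{proof}

Lower bounds for small times extend to all times. Indeed, if a non-negative kernel $\pi$ satisfies the Chapman--Kolmogorov equation and $c\in(0,1]$, then \eqref{e:ck} shows that
\begin{equation}\label{e:ext}
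q^b\ge c\,\pi\ \hbox{ for }t\le r_0^\alpha\qquad\Longrightarrow\qquad q^b\ge c^{\lceil t/r_0^\alpha\rceil}\pi\ \hbox{ for all }t>0 .
\end{equation}

\begin{prp}\label{P:two}
Let $0\le a\le A$ and $L\ge1$, and put $J_a(z)=|z|^{-d-\alpha}+a|z|^{-d-\beta}$. There is $C=C(d,\alpha,\beta,A,L)$ such that the following hold for all $t>0$.
\begin{description}
\item{\rm(i)} If $j^b\le LJ_a$ a.e., then $q^b\le Ce^{Ct}p_a$.
\item{\rm(ii)} If $j^b\ge L^{-1}J_a$ a.e., then $q^b\ge C^{-1}e^{-Ct}p_a$.
\end{description}
\end{prp}

\begin{proof}
(i) Since $j^b\ge0$, we have $|b|\nu_\beta\le j^b+\nu_\alpha\le CJ_a$ a.e. Together with $|b|\le A$, this is \eqref{e:hyp} almost everywhere. Now use \eqref{e:up} and \eqref{e:H}.

(ii) Let $t\le r_0^\alpha$ and $R=|x-y|$. If $R\le r_0$, then $H_a\le Cp_0\le Cq^b$ by \eqref{e:p0} and \eqref{e:near}. If $R>r_0$, then $H_a=tJ_a(x-y)\le Ctj_*(R)\le Cq^b$ by Lemma \ref{L:low}. By \eqref{e:H}, $q^b\ge c\,p_a$ in both cases, and \eqref{e:ext} applies.
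\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:1.3}(i) and (ii)]
Strict positivity follows from \eqref{e:near}, Lemma \ref{L:low} and \eqref{e:ck}. Applying \eqref{e:M} to $b^+$ gives $j^b\le\nu_\alpha+b^+\nu_\beta\le LJ_a$ a.e., with $a=M_{b^+,\lambda}$ and $L=L(d,\alpha,\beta,A,\lambda)$. So the upper bound in (i) follows from Proposition \ref{P:two}(i).

For the lower bound in (i), let $C_3=\max\{R_*/r_0,\ 1/c_1,\ N/c_*\}\ge1$. Let $t\le r_0^\alpha$ and $R=|x-y|$. If $R\le r_0$, then $\overline p_0(t,C_3x,C_3y)\le Cp_0(t,x,y)\le Cq^b(t,x,y)$ by \eqref{e:near}. If $R>r_0$, then $t/(C_3R)\le c_1t/R\le1$, so \eqref{e:pbar} and Lemma \ref{L:low} give
$$
\overline p_0(t,C_3x,C_3y)\le C\Big(\frac t{C_3R}\Big)^{c_*C_3R}\le C\Big(\frac{c_1t}R\Big)^{NR}\le Cq^b(t,x,y).
$$
Now apply \eqref{e:ext} to $\pi(t,x,y)=C_3^d\,\overline p_0(t,C_3x,C_3y)$.

For (ii), let $a=m_{b^+,\lambda}\le A$. On $\{|z|>\lambda\}$ we have $j^b\ge a\nu_\beta$ a.e.: this is \eqref{e:pos} if $a=0$, and follows from $b\ge a$ if $a>0$. On $\{|z|\le\lambda\}$ we have $a|z|^{-d-\beta}\le A\lambda^{\alpha-\beta}|z|^{-d-\alpha}$. Combined with $j^b\ge\eps|z|^{-d-\alpha}$, these give $j^b\ge L^{-1}J_a$ a.e., with $L=L(d,\alpha,\beta,A,\lambda,\eps)$. Proposition \ref{P:two}(ii) completes the proof.
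\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:1.4}]
The hypothesis implies \eqref{e:pos}. Apply both parts of Proposition \ref{P:two} with $L=A$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BG} R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes. {\it Trans. Amer. Math. Soc. \bf 95} (1960), 263--273.

\bibitem{BJ} K. Bogdan and T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. {\it Comm. Math. Phys. \bf 271} (2007), 179--198.

\bibitem{BS} K. Bogdan and S. Sydor, On nonlocal perturbations of integral kernels. arXiv:1205.4571.

\bibitem{CS} L. Caffarelli and L. Silvestre, Regularity theory for fully nonlinear integro-differential equations. {\it Comm. Pure Appl. Math. \bf 62} (2009), 597--638.

\bibitem{CHXZ} Z.-Q. Chen, E. Hu, L. Xie and X. Zhang, Heat kernels for non-symmetric diffusion operators with jumps. arXiv:1611.05762.

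\bibitem{CKK} Z.-Q. Chen, P. Kim and T. Kumagai, Weighted Poincar\'e inequality and heat kernel estimates for finite range jump processes. {\it Math. Ann. \bf 342} (2008), 833--883.

\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, Stability of Dirichlet heat kernel estimates for non-local operators under Feynman--Kac perturbation. {\it Trans. Amer. Math. Soc. \bf 367} (2015), 5237--5270.

\bibitem{CK1} Z.-Q. Chen and T. Kumagai, Heat kernel estimates for stable-like processes on $d$-sets. {\it Stochastic Process. Appl. \bf 108} (2003), 27--62.

\bibitem{CK2} Z.-Q. Chen and T. Kumagai, Heat kernel estimates for jump processes of mixed types on metric measure spaces. {\it Probab. Theory Relat. Fields \bf 140} (2008), 277--317.

\bibitem{CW} Z.-Q. Chen and J.-M. Wang, Perturbation by non-local operators. {\it Ann. Inst. H. Poincar\'e Probab. Statist. \bf 54} (2018), 606--639. arXiv:1312.7594.

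\bibitem{CZ1} Z.-Q. Chen and X. Zhang, Heat kernels for non-symmetric non-local operators. arXiv:1703.08924.

\bibitem{CZ2} Z.-Q. Chen and X. Zhang, Heat kernels for time-dependent non-symmetric stable-like operators. arXiv:1709.04614.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, {\it Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FT} D. Finkelshtein and P. Tkachov, Kesten's bound for sub-exponential densities on the real line and its multi-dimensional analogues. {\it Adv. Appl. Probab. \bf 50} (2018). arXiv:1704.05829.

\bibitem{GHH} A. Grigor'yan, E. Hu and J. Hu, Lower estimates of heat kernels for non-local Dirichlet forms on metric measure spaces. {\it J. Funct. Anal. \bf 272} (2017), 3311--3346.

\bibitem{JS} J. Jacod and A. N. Shiryaev, {\it Limit Theorems for Stochastic Processes}, second edition. Springer, 2003.

\bibitem{KK} V. Knopova and A. Kulik, Parametrix construction of the transition probability density of the solution to an SDE driven by $\alpha$-stable noise. arXiv:1412.8732.

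\bibitem{Ko} T. Komatsu, On the martingale problem for generators of stable processes with perturbations. {\it Osaka J. Math. \bf 21} (1984), 113--132.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, {\it Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{Wa} J.-M. Wang, Laplacian perturbed by non-local operators. {\it Math. Z. \bf 279} (2015), 521--556.

\end{thebibliography}
\end{document}
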